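\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cc}{\mathfrak c}
\newcommand{\Id}{\mathrm{Id}}

\title{Algebrability of hypercyclic vectors is automatic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every operator on a commutative $F$-algebra that supports an infinite-dimensional hypercyclic algebra supports one that needs continuum many generators. This settles Aron's algebrability question for all operators at once. On $H(\C^d)$, a dense free hypercyclic algebra exists as soon as the $d$-tuples generating hypercyclic algebras are dense. In the opposite direction, the hypercyclic algebras of an operator on $H(\C^d)$ can be prescribed arbitrarily up to closure. Hence their generators need not be dense, which answers a question of Abbar and Costa, and algebrability is not automatic for frequent hypercyclicity.
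\end{abstract}

\maketitle

\section{Introduction}

Linear dynamics is a main source of non-linear sets that contain large algebraic structures. For an operator $T$ on a topological vector space $X$, the set of {\em hypercyclic vectors} is
\[
HC(T)=\{ x\in X:\ \{T^nx:\ n\ge 0\} \mbox{ is dense in } X\}.
\]
Its linear structure is governed by a general principle: one hypercyclic vector is enough for $HC(T)\cup\{0\}$ to contain a dense linear subspace, see \cite{BM,We}. When $X$ is an algebra, a non-zero subalgebra contained in $HC(T)\cup\{0\}$ is called a {\em hypercyclic algebra}. In this paper we find the principle that governs the size of hypercyclic algebras, and we determine its limits.

A hypercyclic operator may have no such algebra. Aron, Conejero, Peris and Seoane-Sep\'ulveda \cite{ACPS} showed this for the translations on the space $H(\C)$ of entire functions. For the differentiation operator $D$, singly generated hypercyclic algebras were found by Shkarin \cite{Sh} and by Bayart and Matheron \cite[Thm.~8.26]{BM}. Aron \cite[p.~217]{BM} then asked whether $HC(D)$ is {\em algebrable}, that is, whether $D$ has a hypercyclic algebra that is not finitely generated. B\`es and Papathanasiou \cite{BP} answered affirmatively, for $D$ and for many other convolution operators. They also proved a Zero-One law for weakly mixing multiplicative operators.

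Algebrability has since been established for weighted shifts \cite{FG,BCP}, for further convolution operators \cite{Bay,BEP,BCP}, and for weighted double shifts \cite{CWZ}, among others. These results rest on estimates, adapted to each class of operators, for the orbits of all monomials in several generators. Sometimes they need stronger hypotheses than their singly generated counterparts \cite{BP,BEP}. They leave open the general form of Aron's question.

\begin{question}\label{Q:1}
Let $T$ be any operator that supports an infinite-dimensional hypercyclic algebra. Must $HC(T)$ be algebrable?
\end{question}

A related problem is suggested by the fact that $HC(T)$ is either empty or residual when $X$ is an $F$-space.

\begin{question}\label{Q:2} ({\bf Abbar and Costa} \cite{AC})
If $T$ supports a hypercyclic algebra, do the vectors that generate one form a residual set, or at least a dense set?
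\end{question}

We answer Question~\ref{Q:1} in the affirmative and Question~\ref{Q:2} in the negative. Let $\cc$ denote the cardinality of the continuum. A set $G$ is {\em $\cc$-algebrable} if $G\cup\{0\}$ contains an algebra that cannot be generated by fewer than $\cc$ elements. Following Bartoszewicz and G{\l}\k{a}b \cite{BaG}, it is {\em (densely) strongly $\cc$-algebrable} if $G\cup\{0\}$ contains a (dense) free commutative algebra on $\cc$ generators. An element $x$ is {\em transcendental} if $x,x^2,x^3,\dots$ are linearly independent.

\begin{theorem}\label{T:1}
Let $T$ be an operator on a separable commutative $F$-algebra, real or complex, and let $A$ be a hypercyclic algebra for $T$.
\begin{enumerate}
\item[{\rm (a)}] If $A$ is infinite-dimensional, then $HC(T)$ is $\cc$-algebrable.
\item[{\rm (b)}] If $A$ contains a transcendental element, then $HC(T)$ is strongly $\cc$-algebrable. More precisely, $T$ has a free hypercyclic algebra on $\cc$ generators whose closure is $\overline A$, and the sequences that freely generate a hypercyclic algebra with closure $\overline A$ form a residual subset of $\overline A^{\,\N}$.
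\end{enumerate}
\end{theorem}

Nothing is assumed here about $T$, or about the way $A$ was obtained. A non-constant holomorphic function on a domain is transcendental, so we get a Zero-One law for arbitrary operators.

\begin{corollary}\label{C:01}
Let $\Omega\subset\C^d$ be a domain and let $T$ be an operator on $H(\Omega)$. Either no hypercyclic algebra for $T$ contains a non-constant function, or $HC(T)$ is strongly $\cc$-algebrable.
\end{corollary}

We turn to dense algebras. For $x\in X^N$ let $A(x)$ be the algebra generated by the coordinates of $x$, with no unit adjoined, and let
\[
\mathcal H_N(T)=\{x\in X^N:\ A(x)\subset HC(T)\cup\{0\}\}.
\]
We call $X$ {\em topologically $d$-generated} if for some $x\in X^d$ either $A(x)$ is dense, or $X$ has a unit $e$ and the span of $A(x)\cup\{e\}$ is dense. The algebras $H(\C^d)$ and $C^\infty(\R^d)$ have this property. Examples with $d=1$ include $H(\Omega)$ for simply connected $\Omega\subset\C$, the disc algebra, $\ell_1$ with the convolution product, and $c_0$ and $\ell_p$ $(1\le p<\infty)$ with the coordinatewise product.

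\begin{theorem}\label{T:2}
Let $X$ be an infinite-dimensional commutative $F$-algebra that is topologically $d$-generated. For any operator $T$ on $X$ the following are equivalent.
\begin{enumerate}
\item[{\rm (a)}] $T$ supports a dense hypercyclic algebra.
\item[{\rm (b)}] $\mathcal H_d(T)$ is dense in $X^d$.
\item[{\rm (c)}] The sequences that freely generate a dense hypercyclic algebra for $T$ form a residual subset of $X^\N$.
\item[{\rm (d)}] $HC(T)$ is densely strongly $\cc$-algebrable.
\end{enumerate}
\end{theorem}

The hypothesis of the next corollary is the one-generator criterion of Bayart and Matheron \cite[Remark~8.28]{BM}, which implies that $\mathcal H_1(T)$ is residual.

\begin{corollary}\label{C:BM}
Let $X$ and $T$ be as in Theorem~\ref{T:2}, with $d=1$. Suppose that for all $m\in\N$ and all non-empty open sets $U,V,W$ with $0\in W$ there are $u\in U$ and $n\in\N$ with $T^n(u^m)\in V$ and $T^n(u^j)\in W$ for $1\le j<m$. Then $HC(T)$ is densely strongly $\cc$-algebrable.
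\end{corollary}

Thus the dense algebrability of the convolution operators in \cite{BP} follows, with $\cc$ generators, from the singly generated case treated in \cite{BeCP}. The additional assumptions made on the symbol in \cite{BP,BEP} in order to pass from one generator to infinitely many are not needed.

\begin{remark}
The only properties of $HC(T)$ used for Theorems~\ref{T:1} and \ref{T:2} are that it is a $G_\delta$ set and that it does not contain $0$. Both theorems therefore hold for supercyclic vectors, for disjoint hypercyclic vectors, and for the common hypercyclic vectors of countably many operators. On the other hand, one cannot ask for a closed algebra in Theorem~\ref{T:1}, since $D$ has no closed hypercyclic algebra \cite{BCP}.
\end{remark}

Theorem~\ref{T:1} creates new hypercyclic algebras inside the closure of a given one. Our last theorem shows that in general nothing more can be expected. Recall that $x$ is {\em frequently hypercyclic} \cite{BG} (respectively, {\em upper frequently hypercyclic}) if $\{n:\ T^nx\in V\}$ has positive lower (respectively, upper) density for each non-empty open set $V$. Algebras of such vectors are named accordingly. Let $\tau$ be Birkhoff's operator on $H(\C^d)$, that is, $\tau g(z)=g(z+v)$ with $v=(1,0,\dots,0)$.

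\begin{theorem}\label{T:3}
Let $\mathcal F$ be any non-empty countable family of countably generated subalgebras of $H(\C^d)$. Then there is an invertible operator $S$ on $H(\C^d)$ such that $T=S^{-1}\tau S$ has the following properties.
\begin{enumerate}
\item[{\rm (a)}] Each non-zero element of each $A\in\mathcal F$ is frequently hypercyclic for $T$.
\item[{\rm (b)}] For each $N\in\N$, the sets $\mathcal H_N(T)$ and $\bigcup_{A\in\mathcal F}A^N$ have the same closure in $H(\C^d)^N$.
\item[{\rm (c)}] Each finitely generated upper frequently hypercyclic algebra for $T$ is contained in a member of $\mathcal F$.
\end{enumerate}
\end{theorem}

The closest earlier result is due to Costa and Rocha \cite{CR}, in a line of work started by Grivaux \cite{Gr}. They show that any dense subalgebra of countably infinite dimension of a Fr\'echet algebra is hypercyclic for some operator. The point of Theorem~\ref{T:3} is that it also controls {\em all the other} hypercyclic algebras. Being similar to $\tau$, the operators it provides are mixing and chaotic.

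\begin{corollary}\label{C:3}
\
\begin{enumerate}
\item[{\rm (i)}] A non-empty subset of $H(\C^d)$ is the closure of $\mathcal H_1(T)$ for some operator $T$ if and only if it is closed and is a union of subalgebras.
\item[{\rm (ii)}] For each closed subalgebra $B\ne\{0\}$ of $H(\C^d)$ there is an operator whose hypercyclic algebras all lie in $B$, one of them being dense in $B$.
\item[{\rm (iii)}] For $d\ge2$ there is an operator $T$ on $H(\C^d)$ with no dense hypercyclic algebra for which $\mathcal H_{d-1}(T)$ is residual.
\item[{\rm (iv)}] There is an operator on $H(\C)$ that has a dense frequently hypercyclic algebra and whose upper frequently hypercyclic algebras are all finitely generated.
\end{enumerate}
\end{corollary}

Taking for $B$ the even functions in (ii) answers Question~\ref{Q:2}. Taking the constants shows that Theorem~\ref{T:1}(a) needs its dimension assumption. By (iii) the number $d$ in Theorem~\ref{T:2}(b) is optimal, and by (iv) Theorem~\ref{T:1} fails for frequent and for upper frequent hypercyclicity.

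\begin{proof}[Proof of Corollary~\ref{C:3}]
(i) The set $\mathcal H_1(T)$, and hence its closure, is invariant under $f\mapsto P(f)$ for each polynomial $P$ with $P(0)=0$. So this closure is a union of subalgebras. Conversely, given a closed union of subalgebras $Z$, apply Theorem~\ref{T:3} to the algebras $A(f)$ with $f$ in a countable dense subset of $Z$.

(ii) Take $\mathcal F=\{A\}$, where $A$ is generated by a countable dense subset of $B$.

(iii) Let $\mathcal F$ consist of the algebras $A(p)$ with $p$ in a countable dense subset of $H(\C^d)^{d-1}$. Then $\mathcal H_{d-1}(T)$ is dense, hence residual by Proposition~\ref{P:key}(1) below. Each $f\in A(p)^d$, seen as a self-map of $\C^d$, factors through $\C^{d-1}$, so its Jacobian determinant vanishes identically. By Theorem~\ref{T:3}(b) the same holds on the closure of $\mathcal H_d(T)$. Thus $\mathcal H_d(T)$ is not dense, and no hypercyclic algebra is dense.

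(iv) Take $\mathcal F=\{\C[z]\}$. By Theorem~\ref{T:3}(c), each upper frequently hypercyclic algebra consists of polynomials. If it contains a non-constant polynomial $p$, it is a submodule of the finitely generated module $\C[z]$ over the Noetherian ring $\C[p]$. So it is generated by $p$ and finitely many other elements.
\end{proof}

Section~\ref{S:2} contains a criterion for a $G_\delta$ set to be densely strongly $\cc$-algebrable. We derive Theorems~\ref{T:1} and \ref{T:2} from it in Section~\ref{S:3}. The main observation is that Baire's theorem can be applied in the closure of a known hypercyclic algebra, where the required density needs no estimate on orbits. Section~\ref{S:4} is devoted to Theorem~\ref{T:3}.

\section{Free generators inside a $G_\delta$ set}\label{S:2}

An $F$-algebra is a complete metrizable topological algebra over $\K=\R$ or $\C$, with jointly continuous multiplication. Operators are linear and continuous, and subalgebras need not have a unit. We write $\mathcal P_N$ for the space of polynomials over $\K$ in $N$ variables without constant term. So $A(x)=\{P(x):\ P\in\mathcal P_N\}$ for an $N$-tuple $x$ in a commutative algebra.

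\begin{definition}
A family $(x_i)$ in a commutative algebra $B$ is {\em free} if $P(x_{i_1},\dots,x_{i_N})\ne0$ whenever $i_1,\dots,i_N$ are distinct and $0\ne P\in\mathcal P_N$. In that case it {\em freely generates} the algebra it generates. We say that $B$ has {\em unbounded degree} if for each $m\in\N$ there is $a\in B$ such that $a,a^2,\dots,a^m$ are linearly independent.
\end{definition}

An algebra with a transcendental element has unbounded degree. The goal of this section is the following result.

\begin{proposition}\label{P:key}
Let $B$ be a separable commutative $F$-algebra of unbounded degree, let $G\subset B\setminus\{0\}$ be a $G_\delta$ set, and let
\[
\mathcal H_N=\{x\in B^N:\ A(x)\subset G\cup\{0\}\}\qquad(N\in\N).
\]
\begin{enumerate}
\item[{\rm (1)}] If $\mathcal H_N$ is dense in $B^N$, then its free $N$-tuples form a dense $G_\delta$ subset of $B^N$.
\item[{\rm (2)}] If $\mathcal H_N$ is dense in $B^N$ for every $N$, then the sequences that freely generate a dense subalgebra of $B$ contained in $G\cup\{0\}$ form a residual subset of $B^\N$. Moreover, $G$ is densely strongly $\cc$-algebrable in $B$.
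\end{enumerate}
\end{proposition}

We need two lemmas. The first is the compactness argument applied to sets of polynomials in \cite[Section~2]{BP} and \cite[Theorem~2.1]{BCP}.

\begin{lemma}\label{L:tube}
Let $\varphi:\Sigma\times Z\to Y$ be a continuous map, where $\Sigma,Z,Y$ are topological spaces. For $G\subset Y$ let
\[
Z_G=\{z\in Z:\ \varphi(\sigma,z)\in G \mbox{ for all }\sigma\in\Sigma\}.
\]
If $\Sigma$ is compact and $G$ is open, then $Z_G$ is open. If $\Sigma$ is $\sigma$-compact and $G$ is a $G_\delta$ set, then $Z_G$ is a $G_\delta$ set.
\end{lemma}

\begin{proof}
The first assertion is the tube lemma. For the second, write $\Sigma=\bigcup_i\Sigma_i$ and $G=\bigcap_kU_k$ with each $\Sigma_i$ compact and each $U_k$ open. Then $Z_G$ is the intersection of the open sets $\{z:\ \varphi(\Sigma_i\times\{z\})\subset U_k\}$.
\end{proof}

The second lemma uses Kronecker's substitution. Rapidly increasing degrees serve the same purpose in the proof of \cite[Proposition~2.4]{BP}, where the algebra is assumed to have a dense free subalgebra.

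\begin{lemma}\label{L:ind}
Let $B$ be a commutative $F$-algebra of unbounded degree, and let $N,m\in\N$. Then
\[
L_{N,m}=\{x\in B^N:\ P(x)\ne0 \mbox{ for all } 0\ne P\in\mathcal P_N \mbox{ with } \deg P\le m\}
\]
is open and dense in $B^N$.
\end{lemma}

\begin{proof}
It suffices to test $P$ on the unit sphere of a finite-dimensional space, so $L_{N,m}$ is open by Lemma~\ref{L:tube}. Choose $a\in B$ whose first $(m+1)^N$ powers are linearly independent, and set
\[
b=\big(a,\ a^{m+1},\ \dots,\ a^{(m+1)^{N-1}}\big).
\]
By uniqueness of expansions in base $m+1$, the monomials $b^\alpha$ with $1\le|\alpha|\le m$ are powers of $a$ with distinct exponents in $[1,(m+1)^N]$. Hence $b\in L_{N,m}$.

Now fix $x\in B^N$ and let $x(t)=x+t(b-x)$ for $t\in\K$. The monomials $x(t)^\alpha$ with $1\le|\alpha|\le m$ lie in a finite-dimensional subspace of $B$ that does not depend on $t$. Their coordinates in a basis of this subspace form a matrix whose entries are polynomials in $t$. The monomials are linearly independent at $t=1$, so some minor whose order is the number of monomials is a non-zero polynomial. Thus $x(t)\in L_{N,m}$ for all but finitely many $t$, and $x(t)\to x$ as $t\to0$.
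\end{proof}

To obtain $\cc$ generators we use a classical theorem.

\begin{theorem}[Mycielski \cite{My}, see also {\cite[Theorem~19.1]{Ke}}]\label{T:My}
Let $Z$ be a non-empty Polish space without isolated points, and let $R_n\subset Z^n$ be residual for each $n\in\N$. Then there is a Cantor set $\mathcal C\subset Z$ such that $(z_1,\dots,z_n)\in R_n$ for all $n$ and all distinct $z_1,\dots,z_n\in\mathcal C$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{P:key}]
(1) By Lemma~\ref{L:tube}, each set
\[
G_{N,m}=\{x\in B^N:\ P(x)\in G \mbox{ for all } 0\ne P\in\mathcal P_N \mbox{ with } \deg P\le m\}
\]
is a $G_\delta$. It contains $\mathcal H_N\cap L_{N,m}$, which is dense by Lemma~\ref{L:ind}. By Baire's theorem $G_N=\bigcap_mG_{N,m}$ is a dense $G_\delta$. Since $0\notin G$, the set $G_N$ consists exactly of the free $N$-tuples in $\mathcal H_N$.

(2) The projection of $B^\N$ onto the first $N$ coordinates is continuous and open, so the preimage of $G_N$ is a dense $G_\delta$. For each non-empty open set $V\subset B$, the sequences with a term in $V$ form an open dense set. As $B$ has a countable base, the sequences with dense range are residual. So the set $R$ of sequences $x$ with dense range such that $(x_1,\dots,x_N)\in G_N$ for all $N$ is residual. This proves the first assertion.

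Interlacing $n$ sequences is a homeomorphism from $(B^\N)^n$ onto $B^\N$. Let $R_n$ be the preimage of $R$ under it, and let $\mathcal C\subset B^\N$ be given by Theorem~\ref{T:My}. Consider the family $(x_j)_{(x,j)\in\mathcal C\times\N}$. Each of its finite subfamilies is a subfamily of a sequence in $R$. Hence it is free, and it generates an algebra contained in $G\cup\{0\}$. It has $\cc$ members, and it is dense in $B$ because $\mathcal C\subset R_1=R$.
\end{proof}

\section{Proofs of Theorem~\ref{T:1} and Theorem~\ref{T:2}}\label{S:3}

The following lemma takes care of the algebras to which Proposition~\ref{P:key} does not apply.

\begin{lemma}\label{L:bdd}
Let $A$ be an infinite-dimensional commutative algebra over $\K$ that does not have unbounded degree. Then there are linear subspaces $F\subset M\subset A$ with $\dim F<\infty$ and $\dim M=\infty$ such that $xy\in F$ for all $x,y\in M$.
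\end{lemma}

\begin{proof}
Fix $m$ such that $x,x^2,\dots,x^m$ are linearly dependent for every $x\in A$, and let $J$ be the ideal of nilpotent elements of $A$. A finitely generated subalgebra of $A/J$ has finite dimension $s$ and no non-zero nilpotent element, so it is a finite product of copies of $\R$ and $\C$. Such a product has an element whose first $s$ powers are linearly independent over $\K$. Hence $s<m$. It follows that $\dim A/J<m$, and so $\dim J=\infty$.

Let $J_k$ be the span of all products of $k$ elements of $J$, so that $J=J_1\supset J_2\supset\cdots$. The non-zero powers of a nilpotent element are linearly independent. Thus $x^m=0$ for all $x\in J$, and polarization gives $J_m=\{0\}$. Let $k$ be the largest integer with $\dim J_k=\infty$. Since $J_{2k}\subset J_{k+1}$, we may take $M=J_k$ and $F=J_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:1}]
If $(V_k)$ is a countable base of non-empty open sets, then $HC(T)=\bigcap_k\bigcup_nT^{-n}(V_k)$. So $HC(T)$ is a $G_\delta$ set, and it does not contain $0$.

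\underline{Case 1}: $A$ has unbounded degree. Apply Proposition~\ref{P:key} to $B=\overline A$ and $G=HC(T)\cap B$. For each $N$ the set $\mathcal H_N$ contains $A^N$, so it is dense in $B^N$. This gives all the conclusions of (b). In particular $HC(T)$ is $\cc$-algebrable, since an algebra of dimension $\cc$ cannot be generated by fewer than $\cc$ elements.

\underline{Case 2}: $A$ is infinite-dimensional and does not have unbounded degree. Let $F\subset M$ be given by Lemma~\ref{L:bdd} and let $B=\overline M$. Since $F$ is closed, $xy\in F$ for all $x,y\in B$. So every linear subspace between $F$ and $B$ is an algebra. By Lemma~\ref{L:tube}, each
\[
R_N=\Big\{x\in B^N:\ w+\sum_{i=1}^Nt_ix_i\in HC(T) \mbox{ for all } w\in F \mbox{ and } 0\ne t\in\K^N\Big\}
\]
is a $G_\delta$ set. It contains every $x\in M^N$ whose coordinates are linearly independent modulo $F$. A finite-dimensional subspace of $M$ has empty interior in $M$, so by choosing one coordinate at a time we see that such tuples are dense in $B^N$.

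Let $\mathcal C\subset B$ be the Cantor set given by Theorem~\ref{T:My}. It is linearly independent because $0\notin HC(T)$. As $F\subset A$, every non-zero element of $F+\operatorname{span}\mathcal C$ is hypercyclic. This is a hypercyclic algebra of dimension $\cc$, and (a) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:2}]
Each of (c) and (d) implies (a). Also (a) implies (b), since $A^d\subset\mathcal H_d(T)$ for every hypercyclic algebra $A$.

Assume (b), and let $x\in X^d$ be as in the definition of a topologically $d$-generated algebra. Then $X$ is separable. Some $x_i$ is transcendental, for otherwise $A(x)$, and with it $X$, would be finite-dimensional. Let $Z_N$ denote the closure of $\mathcal H_N(T)$. By Proposition~\ref{P:key}, both (c) and (d) follow once we show that $Z_N=X^N$ for all $N$.

If $P_1,\dots,P_N\in\mathcal P_k$, the continuous map $y\mapsto(P_1(y),\dots,P_N(y))$ sends $\mathcal H_k(T)$ into $\mathcal H_N(T)$, and hence $Z_k$ into $Z_N$. That is,
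\begin{equation}\label{eq:sub}
A(y)^N\subset Z_N\qquad\mbox{for all } y\in Z_k \mbox{ and } k,N\in\N.
\end{equation}
If $A(x)$ is dense we are done, since $x\in X^d=Z_d$. Otherwise $X$ has a unit $e$ and $A(e,x_1,\dots,x_d)$ is dense. For $c>0$ let $u=x_1+ce$. By \eqref{eq:sub} applied to $y=(u,x_2,\dots,x_d)\in Z_d$, we have
\[
\Big(e+\frac{x_1}{c},\ x_1+\frac{x_1^2}{c},\ x_2,\dots,x_d\Big)
=\Big(\frac uc,\ \frac{u^2}{c}-u,\ x_2,\dots,x_d\Big)\in Z_{d+1}.
\]
Letting $c\to\infty$ gives $(e,x_1,\dots,x_d)\in Z_{d+1}$. A second application of \eqref{eq:sub} shows that $Z_N=X^N$ for all $N$.
\end{proof}

\section{Proof of Theorem~\ref{T:3}}\label{S:4}

In this section $X=H(\C^d)$, and $\|g\|_r$ is the maximum of $|g|$ on the closed polydisc with center $0$ and radius $r$. We also set
\[
\omega_n(g)=\|\tau^ng\|_{1/3}\qquad(n\in\N),
\]
and we note that $\omega_n(g^2)=\omega_n(g)^2$.

Near the point $nv$, the operator $S$ will add to $g$ a very large multiple of a polynomial that measures how far $g$ is from a member of $\mathcal F$. A single function may cancel this term. But the term is linear in $g$, so a function that stays away from that member and its square cannot both cancel it. Thus, as in \cite{ACPS}, we exploit that $\tau$ is multiplicative. The first lemma provides times at which all these functions must be controlled together.

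\begin{lemma}\label{L:BC}
Let $(p_n)_{n\ge1}$ be seminorms on a non-zero finite-dimensional complex Hilbert space $W$, and let
\[
\mathcal T=\{n\in\N:\ p_n(g)\le n\|g\| \mbox{ for all } g\in W\}.
\]
Then there is $0\ne g\in W$ such that $\{n:\ p_n(g)\le1\}\setminus\mathcal T$ is finite.
\end{lemma}

\begin{proof}
For $n\notin\mathcal T$, the Hahn--Banach theorem gives a complex linear functional $\phi_n$ of norm greater than $n$ with $|\phi_n|\le p_n$. The part of the unit ball of $W$ where $p_n\le1$ lies in $\{|\phi_n|\le1\}$. So its volume is at most $Cn^{-2}$, where $C$ depends only on $\dim W$. By the Borel--Cantelli lemma, almost every $g$ in the unit ball has the required property.
\end{proof}

Next we divide time into blocks.

\begin{lemma}\label{L:blocks}
The set $\{2,3,\dots\}$ can be partitioned into consecutive intervals of integers $I_j=\{c_j-k_j,\dots,c_j+k_j\}$ $(j\in\N)$, with integers $k_j\ge0$, so that:
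\begin{enumerate}
\item[{\rm (i)}] for each $k\ge1$, the set $E_k=\{c_j:\ k_j=k\}$ has positive lower density;
\item[{\rm (ii)}] the upper density of $\bigcup_{k_j>k}I_j$ tends to $0$ as $k\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
By a lemma of Bayart and Grivaux (see \cite[Lemma~6.19]{BM}), there are pairwise disjoint sets $E_k\subset\N$ $(k\ge1)$ of positive lower density such that $\min E_k\ge4^k$, and $|n-n'|\ge4^k+4^{k'}$ for distinct $n\in E_k$ and $n'\in E_{k'}$. The intervals $\{n-k,\dots,n+k\}$ with $n\in E_k$ and $k\ge1$ are pairwise disjoint and lie in $[3,\infty)$. We add each remaining integer $n\ge2$ as an interval of radius $0$, and list all the intervals from left to right. This gives (i).

If an interval of radius $k\ge1$ meets $[1,t]$, its center is at most $2t$. There are at most $2t\,4^{-k}$ such centers, so these intervals cover at most $2t(2k+1)4^{-k}$ integers. Since $\sum_k(2k+1)4^{-k}<\infty$, we obtain (ii).
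\end{proof}

We fix such a partition, and let $\Delta_j$ be the closed polydisc with center $c_jv$ and radius $k_j+\frac13$. Then
\[
\omega_n(g)\le\sup_{\Delta_j}|g|\qquad(n\in I_j,\ g\in X).
\]
Call an operator on $X$ {\em elementary} if it has the form $g\mapsto\sum_{i=1}^s\ell_i(g)h_i$, where $h_i\in X$ and the linear functionals $\ell_i$ are bounded for the norm $\|\cdot\|_1$. Elementary operators are stable under sums, and under composition on the left with any operator. Truncation of the Taylor series at a given total degree is elementary, by Cauchy's estimates. By the Hahn--Banach theorem, each finite-dimensional subspace of $X$ is the range of an elementary projection.

The last lemma is an operator version of the usual construction of Birkhoff's universal functions by Runge's theorem.

\begin{lemma}\label{L:Runge}
For any sequence $(\Psi_j)$ of elementary operators there is an invertible operator $S$ on $X$ such that
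\begin{equation}\label{eq:S}
\sup_{\Delta_j}|Sg-g-\Psi_jg|\le2^{-j}\|g\|_1\qquad(g\in X,\ j\in\N).
\end{equation}
\end{lemma}

\begin{proof}
Let $r_j=\min I_j-\frac12$, so that $1<r_j\to\infty$. The polydisc with center $0$ and radius $r_j$ contains $\Delta_i$ for all $i<j$. The planar discs $\{|\zeta|\le r_j\}$ and $\{|\zeta-c_j|\le k_j+\frac13\}$ are disjoint, so by Runge's theorem there are polynomials $\chi_j$ that are as close as we wish to $0$ on the first disc and to $1$ on the second.

We define elementary operators $K_j$ recursively by
\[
\Theta_j=\Psi_j-\sum_{i<j}K_i,\qquad (K_jg)(z)=\chi_j(z_1)\,(\Theta_jg)(z).
\]
Since $\Theta_j$ is elementary, we can choose $\chi_j$ so that for all $g\in X$
\[
\|K_jg\|_{r_j}\le2^{-j-1}\|g\|_1\qquad\mbox{and}\qquad\sup_{\Delta_j}|K_jg-\Theta_jg|\le2^{-j-1}\|g\|_1.
\]
Then $Kg=\sum_jK_jg$ converges in $X$. For each $r\ge1$ there is a constant $b_r$ with $\|Kg\|_r\le b_r\|g\|_1$, and we may take $b_1=\frac12$. Hence $\|K^sg\|_r\le b_r2^{1-s}\|g\|_1$ for $s\ge1$, and the series $\sum_{s\ge0}(-K)^s$ defines a continuous inverse of $S=\Id+K$. Finally,
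\[
Sg-g-\Psi_jg=(K_jg-\Theta_jg)+\sum_{i>j}K_ig,
\]
and on $\Delta_j$ this is bounded by $\sum_{i\ge j}2^{-i-1}\|g\|_1=2^{-j}\|g\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:3}]
Write each $A\in\mathcal F$ as a countable union of finite-dimensional subspaces, and let $\mathcal E$ be the countable collection of all these subspaces. Consider the triples $(F,\lambda,y)$ where $F\in\mathcal E$, the functional $\lambda$ is a Taylor coefficient at the origin, and $y$ belongs to a fixed countable dense subset of $X$. Let $(F_k,\lambda_k,y_k)_{k\ge0}$ be a list in which each triple appears infinitely often, and let $Q_k$ be an elementary projection onto $F_k$.

Fix $j\in\N$ and write $k=k_j$. Since $Q_k$ is elementary, we can choose $m_j\ge j$ so that the Taylor truncation $\Pi_j$ at total degree $m_j$ satisfies
\begin{equation}\label{eq:Pi}
\|(\Id-\Pi_j)Q_kg\|_j\le\frac1j\,\|g\|_1\qquad(g\in X).
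\end{equation}
Define elementary operators by
\[
\Gamma_jg=\Pi_j(g-Q_kg),\qquad\Lambda_jg=\lambda_k(g)\,\tau^{-c_j}y_k-Q_kg.
\]
Each $\omega_n$ is a norm on the finite-dimensional space of polynomials of degree at most $m_j$. So there is $C_j\ge\max I_j$ such that for all $g\in X$ and $n\in I_j$
\begin{align}
\omega_n(\Gamma_jg)+\omega_n(\Lambda_jg)+\|g\|_1&\le C_j\|g\|_1,\label{eq:C1}\\
\|\Gamma_jg\|_j&\le C_j\,\omega_n(\Gamma_jg).\label{eq:C2}
\end{align}
Now set
\[
M_j=j^2C_j^4\qquad\mbox{and}\qquad\Psi_j=\Lambda_j+M_j\Gamma_j.
\]
Let $S$ be given by Lemma~\ref{L:Runge}, and let $T=S^{-1}\tau S$. A function $g$ is hypercyclic, frequently hypercyclic or upper frequently hypercyclic for $T$ exactly when $Sg$ has the same property for $\tau$.

To show (a), let $0\ne g\in A\in\mathcal F$ and let $V\subset X$ be open and non-empty. Choose a triple $(F,\lambda,y)$ with $g\in F$, $\lambda(g)\ne0$ and $\lambda(g)y\in V$. It appears infinitely often in our list. So it equals $(F_k,\lambda_k,y_k)$ for some $k\ge1$ so large that $V$ contains a $\|\cdot\|_k$-ball centered at $\lambda(g)y$. If $k_j=k$, then $Q_kg=g$ gives $\Gamma_jg=0$ and $g+\Psi_jg=\lambda(g)\tau^{-c_j}y$. By \eqref{eq:S},
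\[
\|\tau^{c_j}Sg-\lambda(g)y\|_k\le2^{-j}\|g\|_1.
\]
Hence $\tau^nSg\in V$ for all large $n\in E_k$, and (a) follows from Lemma~\ref{L:blocks}(i).

For $n\in I_j$ we write $k(n)=k_j$. Parts (b) and (c) rest on the following claim.

\begin{claim}\label{Cl}
Let $u\in X$, let $C\ge1$, and let $\mathcal T\subset\N$ be an infinite set such that
\[
\omega_n(Su)\le Cn\quad\mbox{and}\quad\omega_n(S(u^2))\le Cn\qquad(n\in\mathcal T).
\]
Then $Q_{k(n)}u\to u$ in $X$ as $n\to\infty$ along $\mathcal T$.
\end{claim}

Assume the claim for a moment. Let $0\ne f=(f_1,\dots,f_N)\in\mathcal H_N(T)$, and fix an inner product on
\[
W=\operatorname{span}\{f_1,\dots,f_N,f_1^2,\dots,f_N^2\}\subset A(f).
\]
Let $\mathcal T$ and $g$ be given by Lemma~\ref{L:BC} for the seminorms $p_n=\omega_n\circ S$. Since $Sg$ is hypercyclic for $\tau$, the set
\begin{equation}\label{eq:ret}
\{n:\ p_n(g)\le1\}=\{n:\ \|\tau^nSg\|_{1/3}\le1\}
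\end{equation}
is infinite. So $\mathcal T$ is infinite, and Claim~\ref{Cl} applies to each $f_i$ with this same set $\mathcal T$. Thus
\begin{equation}\label{eq:lim}
(Q_{k(n)}f_1,\dots,Q_{k(n)}f_N)\longrightarrow f\qquad(n\to\infty,\ n\in\mathcal T).
\end{equation}
Each tuple on the left belongs to $F_{k(n)}^N$, hence to $A^N$ for some $A\in\mathcal F$. So $\mathcal H_N(T)$ lies in the closure of $\bigcup_{A\in\mathcal F}A^N$. By (a) this union is contained in $\mathcal H_N(T)$, and (b) follows.

If moreover $A(f)$ is an upper frequently hypercyclic algebra, then the set \eqref{eq:ret} has positive upper density, and so does $\mathcal T$. By Lemma~\ref{L:blocks}(ii), the sequence $k(n)$ is bounded on an infinite subset of $\mathcal T$. So it takes some value $k$ infinitely often on $\mathcal T$. Then \eqref{eq:lim} gives $f_i=Q_kf_i\in F_k$ for all $i$. Hence $A(f)$ is contained in a member of $\mathcal F$, which is (c).

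It remains to prove Claim~\ref{Cl}. Enlarging $C$, we may assume that $\|u\|_1\le C$ and $\|u^2\|_1\le C$. Let $n\in\mathcal T\cap I_j$, so that $n\le C_j$. For any $h\in X$ we have
\[
h+M_j\Gamma_jh=Sh-\Lambda_jh-(Sh-h-\Psi_jh).
\]
So \eqref{eq:S} and \eqref{eq:C1} give
\begin{equation}\label{eq:cancel}
\omega_n(h+M_j\Gamma_jh)\le Cn+C_j\|h\|_1\le2CC_j\qquad\mbox{for } h\in\{u,u^2\}.
\end{equation}
Taking $h=u^2$ and using \eqref{eq:C1} again, we obtain
\[
\omega_n(u)^2=\omega_n(u^2)\le2CC_j+M_jC_jC\le3CC_jM_j.
\]
In particular $\omega_n(u)\le2CC_jM_j^{1/2}$. Taking now $h=u$ in \eqref{eq:cancel}, we get
\[
M_j\,\omega_n(\Gamma_ju)\le2CC_j+\omega_n(u)\le4CC_jM_j^{1/2}.
\]
By \eqref{eq:C2} and the choice of $M_j$,
\[
\|\Gamma_ju\|_j\le4CC_j^2M_j^{-1/2}=\frac{4C}{j}.
\]
Finally,
\[
u-Q_{k(n)}u=\Gamma_ju+(\Id-\Pi_j)u-(\Id-\Pi_j)Q_{k(n)}u.
\]
As $n\to\infty$ along $\mathcal T$ we have $j\to\infty$. The first term on the right tends to $0$ in $X$ by the last estimate, the second because $m_j\to\infty$, and the third by \eqref{eq:Pi}. This proves the claim and the theorem.
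\end{proof}

\end{document}
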